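\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Vol}{\operatorname{Vol}}

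\title[Sobolev estimates from $L^p$ estimates]{$\overline\partial$ Homotopy Formulae on Product Domains: Sobolev Estimates from $L^p$ Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Yao and Zhang on $\overline\partial$ homotopy operators for product domains that are bounded on $W^{k,p}$ for all $k\in\Z$ and $1<p<\infty$. The main observation is that on a bounded convex domain, homotopy operators bounded on $L^p$ can be converted into ones bounded on every $W^{k,p}$. The only kernel estimate left is Schur's test for one explicit formula. No Sobolev or $L^p$ theorem for $\overline\partial$ on the factors is quoted.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the following result.

\begin{thm}[Yao-Zhang {\cite[Theorem~1]{YZ}}]\label{Thm::Main}
Let $\Omega=\Omega_1\times\dots\times\Omega_m\subset\C^n$, $m\ge1$, where every $\Omega_j\subset\C^{n_j}$ is a bounded domain of one of these kinds:
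\begin{itemize}
\item a Lipschitz domain in $\C$;
\item a $C^2$ strongly pseudoconvex domain, or a $C^{1,1}$ strongly $\C$-linearly convex domain;
\item a smooth convex domain of finite type.
\end{itemize}
One can find linear maps $\Pc:\Ss'(\Omega)\to\Ss'(\Omega)$ and $\Hc_q:\Ss'(\Omega;\wedge^{0,q})\to\Ss'(\Omega;\wedge^{0,q-1})$, $1\le q\le n$, with the following properties, where $\Hc_{n+1}=0$.
\begin{enumerate}[(i)]
\item $\id=\Pc+\Hc_1\dbar$ on $\Ss'(\Omega)$, and $\id=\dbar\Hc_q+\Hc_{q+1}\dbar$ on $\Ss'(\Omega;\wedge^{0,q})$ for $1\le q\le n$.
\item $\Pc$ and all $\Hc_q$ are bounded $W^{k,p}\to W^{k,p}$ for every $k\in\Z$ and $1<p<\infty$.
\end{enumerate}
\end{thm}

The symbol $\Ss'(\Omega)$ stands for extendable distributions, see Notation~\ref{Note::Spaces}. Applied to closed forms, the theorem solves the $\dbar$ equation.

\begin{cor}[\cite{YZ}]\label{Cor::dbar}
If $1\le q\le n$ and $f\in\Ss'(\Omega;\wedge^{0,q})$ is $\dbar$-closed, then $u=\Hc_qf$ solves $\dbar u=f$. If $f\in W^{k,p}$ for some $k\in\Z$ and $1<p<\infty$, then $\|u\|_{W^{k,p}}\le C_{k,p}\|f\|_{W^{k,p}}$.
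\end{cor}

Estimates for $\dbar$ on products go back to Henkin \cite{Henkin}. Sobolev regularity was studied by Chakrabarti-Shaw \cite{ChaShaw} and Chen-McNeal \cite{ChenMcNeal}. For $(0,1)$ forms, smooth planar factors and $k\ge1$, estimates without loss are due to Jin-Yuan \cite{JinYuan} and Zhang \cite{Zhang}. A fuller history is in \cite{YZ}.

Most of the difficulty of Theorem~\ref{Thm::Main} lies in the case of one factor. For this case \cite{YZ} relies on two long papers of Yao \cite{YaoCX,YaoSP}, and adds an appendix to bound $\Pc$ on convex domains of finite type. These arguments estimate derivatives of all orders of Leray kernels. They also use the Diederich-Forn\ae ss support function, a tangential estimate for the commutator of $\dbar$ with an extension operator, anti-derivatives with support constraints, and a spectral correction of a parametrix. In return $\Hc_q$ gains a fractional derivative on each factor. Theorem~\ref{Thm::Main} asserts no such gain, and we use none of these tools. Instead we prove the following conditional result.

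\begin{thm}\label{Thm::Transfer}
Let $D\subset\C^n$ be a bounded convex domain. Let $P$ be a linear operator on functions, extended by zero to forms of positive degree, and let $H$ be a linear operator on $(0,\bullet)$ forms that lowers the degree by one. Assume that both are bounded on $L^p(D)$ for all $1<p<\infty$, and that
\[
f=Pf+\dbar Hf+H\dbar f\qquad\text{for all }f\in C^\infty(\overline D;\wedge^{0,\bullet}).
\]
Then the conclusion of Theorem~\ref{Thm::Main} holds for $D$, with a new pair of operators.
\end{thm}

To prove it we pass to the cone over $D$. There one has a Littlewood-Paley decomposition that commutes exactly with $\dbar$, so $P$ and $H$ can be applied to each piece with no error term. In Appendix~\ref{Section::Lp} we check the $L^p$ hypothesis for smooth convex domains of finite type and $C^{1,1}$ strongly convex domains at the same time, using only supporting hyperplanes. Factors of the second kind are then reached by bumping. For products, the elementary Lemma~\ref{Lem::Tensor} replaces the Fubini property of Sobolev spaces used in \cite{YZ}.

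Several ingredients are borrowed. The product formula is due to Nijenhuis-Woolf \cite{NW}, in the form given in \cite{YZ}, and the planar operator is that of \cite{YZ}; we reprove both. Formula \eqref{Eqn::Transfer} is modeled on Rychkov's extension operator \cite{Rychkov}. Solving $\dbar$ term by term in a series is an old device, see Dufresnoy \cite{Duf}, and convolutions commuting with $\dbar$ also appear in \cite{YaoSP}. The bumping method is Grauert's, and Kerzman \cite{Kerzman} used it for estimates. The $L^p$ estimates for $\dbar$ on convex domains of finite type are due to Cumenge \cite{Cumenge} and, building on \cite{DFF}, to Fischer \cite{Fischer}. Our appendix is closest to \cite{Cumenge}, where the Berndtsson-Andersson formula \cite{BA} is used with a weight made from the Bergman kernel. The geometry behind it comes from Bruna-Nagel-Wainger \cite{BNW} and McNeal \cite{McNeal}. Building holomorphic functions from $n$ supporting hyperplanes is also familiar, see e.g. \cite{NP}.

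\section{Sobolev Spaces and Regular Operators}

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, and $a\approx b$ if $a\lesssim b\lesssim a$.

\begin{note}\label{Note::Spaces}
For an open set $U\subset\R^d$, let $\Ss'(U)$ be the set of restrictions to $U$ of tempered distributions. Let $k\ge0$ and $1<p<\infty$. Then $W^{k,p}(U)$ is the usual Sobolev space, and $W^{-k,p}(U)$ is the space of sums $\sum_{|\alpha|\le k}\partial^\alpha g_\alpha$ with $g_\alpha\in L^p(U)$, with the infimum norm. Equivalently, it is the dual of $W^{k,p'}_0(U)$. If $U$ is bounded then $\Ss'(U)=\bigcup_{k\in\Z}W^{k,p}(U)$ for each $p$, because a compactly supported distribution is a finite sum of derivatives of continuous functions. Spaces of forms are defined coefficientwise, and $\wedge^{0,\bullet}=\bigoplus_q\wedge^{0,q}$.
\end{note}

\begin{defn}
A linear map $\Ss'(U)\to\Ss'(U')$, or a matrix of such maps acting on forms, is \emph{regular} if it is bounded $W^{k,p}(U)\to W^{k,p}(U')$ for all $k\in\Z$ and $1<p<\infty$.

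Let $D\subset U\subset\C^n$ be bounded open sets. A \emph{regular homotopy from $U$ to $D$} is a pair of regular operators $P,H:\Ss'(U;\wedge^{0,\bullet})\to\Ss'(D;\wedge^{0,\bullet})$ such that $H$ lowers the degree by one, $P$ takes functions to functions and vanishes in positive degrees, and
\[
f|_D=Pf+\dbar Hf+H\dbar f\qquad\text{for all }f\in\Ss'(U;\wedge^{0,\bullet}).
\]
When $U=D$ we call it a regular homotopy \emph{on} $D$.
\end{defn}

Theorem~\ref{Thm::Main} says exactly that there is a regular homotopy on $\Omega$. Between bounded open sets, the following operators are regular directly from the definitions: pullback by a diffeomorphism defined near the closures; convolution with a compactly supported $h\in L^1$, if $U'-\supp h\Subset U$; and multiplication by $\chi\in C^\infty(\R^d)$ followed by extension by zero, if $U'\cap\supp\chi\subset U$.

We quote two facts from real analysis. See also \cite[Section~1]{ShiYao} for this formulation.

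\begin{lem}[Rychkov {\cite[Theorem~4.1]{Rychkov}}]\label{Lem::Rychkov}\leavevmode
\begin{enumerate}[(i)]
\item A bounded Lipschitz domain $U\subset\R^d$ has a regular extension operator $E:\Ss'(U)\to\Ss'(\R^d)$, with all $Ef$ supported in a fixed ball.
\item Let $\Gamma\subset\R^d$ be a nonempty open convex cone. There are Schwartz functions $(\phi_j,\psi_j)_{j\ge0}$ supported in $-\Gamma$ such that $\sum_j\psi_j*\phi_j$ is the Dirac mass at $0$, all moments of $\phi_1$ and $\psi_1$ vanish, and $\widehat\phi_j(\xi)=\widehat\phi_1(2^{1-j}\xi)$, $\widehat\psi_j(\xi)=\widehat\psi_1(2^{1-j}\xi)$ for $j\ge1$.
\end{enumerate}
\end{lem}

Part (ii) is usually stated for a circular cone, and every $\Gamma$ contains one. The functions $\widehat\phi_1,\widehat\psi_1$ vanish to infinite order at $0$ and $\infty$. Hence, with $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, the $\ell^2$-valued symbols $(2^{jk}\langle\xi\rangle^{-k}\widehat\phi_j)_j$ and $(2^{-jk}\langle\xi\rangle^{k}\widehat\psi_j)_j$ satisfy Mikhlin's condition. His theorem \cite[Theorem~6.1.6]{BL} gives the usual Littlewood-Paley inequalities on $\R^d$: for $k\in\Z$ and $1<p<\infty$,
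\begin{equation}\label{Eqn::LP}
\big\|(2^{jk}\phi_j*F)_j\big\|_{L^p(\ell^2)}\lesssim\|F\|_{W^{k,p}},\qquad
\Big\|\sum_j\psi_j*F_j\Big\|_{W^{k,p}}\lesssim\big\|(2^{jk}F_j)_j\big\|_{L^p(\ell^2)}.
\end{equation}
When the last norm is finite, the series converges in $W^{k,p}$.

Next let $U,V$ be bounded open sets, with variables $u,v$. For a distribution $f$ on $U\times V$ and $\eta\in C_c^\infty(V)$, define $f_\eta$ on $U$ by $\langle f_\eta,\varphi\rangle=\langle f,\varphi\otimes\eta\rangle$.

\begin{lem}\label{Lem::Tensor}
If $T$ is a regular operator on $U$, there is a unique regular operator $\Tc$ on $U\times V$ with $(\Tc f)_\eta=Tf_\eta$ for all $f$ and $\eta$. It commutes with derivatives in $v$.
\end{lem}
\begin{proof}
A distribution $f$ is determined by the $f_\eta$. So, wherever it is defined, $\Tc$ is unique and linear, and $\Tc\partial_v^\beta f=\partial_v^\beta\Tc f$. For each $l\in\Z$ it is defined and bounded on $L^p(V;W^{l,p}(U))$, by applying $T$ on each slice. Let $k\ge0$. Boundedness on $W^{k,p}$ follows from
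\[
\|f\|_{W^{k,p}(U\times V)}\approx\sum_{|\beta|\le k}\|\partial_v^\beta f\|_{L^p(V;W^{k-|\beta|,p}(U))}.
\]
For $W^{-k,p}$, consider $f=\partial_v^\beta\partial_u^\alpha g$ with $g\in L^p$ and $|\alpha|+|\beta|\le k$. Then $\Tc\partial_u^\alpha g$ lies in $L^p(V;W^{-|\alpha|,p}(U))$, which embeds in $W^{-|\alpha|,p}(U\times V)$ by duality and H\"older's inequality. Thus $\Tc f=\partial_v^\beta\Tc\partial_u^\alpha g$ is defined, and $\|\Tc f\|_{W^{-k,p}}\lesssim\|g\|_{L^p}$.
\end{proof}

\section{The Product Formula and the Proof of Theorem~\ref{Thm::Transfer}}

\begin{prop}\label{Prop::Product}
If there are regular homotopies on $U$ and on $V$, then there is one on $U\times V$.
\end{prop}
\begin{proof}
Let $z,\zeta$ be the coordinates on $U,V$, and let $(P^U,H^U)$ be the homotopy on $U$. Lemma~\ref{Lem::Tensor} lifts it to regular operators $\Pc^U,\Hc^U$ on those forms $\omega$ on $U\times V$ that contain no $d\bar\zeta$. Extend them to all forms by the rule $\Tc(\omega\wedge d\bar\zeta^K)=(\Tc\omega)\wedge d\bar\zeta^K$. Testing against $\eta(\zeta)$ gives $\id-\Pc^U=\dbar_z\Hc^U+\Hc^U\dbar_z$. Moreover
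\[
\dbar_\zeta(\omega\wedge d\bar\zeta^K)=(-1)^{\deg\omega}\sum_l\frac{\partial\omega}{\partial\bar\zeta_l}\wedge d\bar\zeta_l\wedge d\bar\zeta^K.
\]
Since $\Hc^U$ lowers $\deg\omega$ by one, it anticommutes with $\dbar_\zeta$. Hence $\id-\Pc^U=\dbar\Hc^U+\Hc^U\dbar$, and in particular $\Pc^U$ commutes with $\dbar$. Exchanging the roles of $U$ and $V$ gives $\Pc^V,\Hc^V$ with the same properties. Put $\Pc=\Pc^U\Pc^V$ and $\Hc=\Hc^U+\Pc^U\Hc^V$. These are regular, $\Pc$ vanishes in positive degrees, and
\[
\dbar\Hc+\Hc\dbar=(\id-\Pc^U)+\Pc^U(\id-\Pc^V)=\id-\Pc.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::Transfer}]
Consider the open convex cone $\Gamma=\{(t,w)\in\R\times\C^n:t>0,\ w\in tD\}$. On $\R\times\C^n$ we use forms $F=\sum_IF_I(t,w)d\bar w^I$, and $\dbar$ acts in $w$ only. Take $\phi_j,\psi_j$ for $\Gamma$ and $E$ for $D$ from Lemma~\ref{Lem::Rychkov}. Convolution with $\phi_j$ or $\psi_j$ commutes with $\dbar$. Because $\Gamma+\Gamma\subset\Gamma$, it also takes forms that agree on $\Gamma$ to forms that agree on $\Gamma$.

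Let $\sigma_t(z)=tz$, and fix a real $\chi\in C_c^\infty((1,2))$ with $\int\chi^2=1$. We move between $D$ and $\Gamma$ by
\[
(\iota f)(t,\cdot)=\chi(t)\,\sigma_{1/t}^*Ef,\qquad \pi F=\Big(\int\chi(t)\,\sigma_t^*F(t,\cdot)\,dt\Big)\Big|_D.
\]
In the coordinates $(t,w/t)$, these maps multiply $Ef$ by a test function of $t$ and integrate $F$ against one. So they make sense on distributions and are regular. We have $\pi\iota=\id$ and $\pi\dbar=\dbar\pi$, and $\pi F$ depends only on $F|_\Gamma$. Also $\dbar\iota f=\iota\dbar f$ on $\Gamma$.

For $T\in\{P,H\}$ let $T_t=\sigma_{1/t}^*T\sigma_t^*$. Then $P_t,H_t$ satisfy the homotopy formula on $tD$, and their $L^p$ operator norms are $\|P\|$ and $t\|H\|$. Define $T^\Gamma F$ by applying $T_t$ to $F(t,\cdot)|_{tD}$ for each $0<t<2$, and extending by zero to $\R\times\C^n$. By Fubini's theorem $T^\Gamma$ is bounded on $L^p$. Like every bounded linear operator on $L^p$, it is then bounded on $L^p(\ell^2)$ (Marcinkiewicz-Zygmund, see \cite[Section~5.5]{Grafakos}). By \eqref{Eqn::LP}, the operator
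\begin{equation}\label{Eqn::Transfer}
\widetilde Tf:=\pi\sum_{j\ge0}\psi_j*T^\Gamma(\phi_j*\iota f)
\end{equation}
is therefore regular.

Let $f\in\Ss'(D;\wedge^{0,\bullet})$. The form $F_j=\phi_j*\iota f$ is smooth and vanishes for $t\ge2$, and $\dbar F_j=\phi_j*\iota\dbar f$ on $\Gamma$. The homotopy formula on each slice gives
\[
F_j=P^\Gamma F_j+\dbar H^\Gamma F_j+H^\Gamma(\phi_j*\iota\dbar f)\qquad\text{as distributions on }\Gamma.
\]
Convolve with $\psi_j$, sum over $j$, and apply $\pi$. The result is $f=\widetilde Pf+\dbar\widetilde Hf+\widetilde H\dbar f$.
\end{proof}

\section{Proof of Theorem~\ref{Thm::Main}}

It remains to find a regular homotopy on each kind of factor.

\begin{prop}\label{Prop::Planar}
There is a regular homotopy on every bounded Lipschitz domain $D\subset\C$.
\end{prop}
\begin{proof}
Put $H(g\,d\bar z)=(\frac1{\pi z}*Eg)|_D$, so that $\dbar H=\id$ on $(0,1)$ forms. By interior elliptic regularity for $\partial/\partial\bar z$ on $\C$, $H$ is bounded $W^{k,p}\to W^{k+1,p}$ for all $k$ and $p$. Hence $P=\id-H\dbar$ is regular on functions.
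\end{proof}

For a convex function $\rho:\C^n\to\R$ set
\[
M(\zeta,v)=\max_{\lambda\in\C,\,|\lambda|\le1}|\rho(\zeta+\lambda v)-\rho(\zeta)|.
\]
Since $\rho(\zeta)-\rho(\zeta+v)\le\rho(\zeta-v)-\rho(\zeta)$, the absolute value can be dropped. So $M$ is convex in $v$. We call $\rho$ \emph{doubling} if $M(\zeta,2v)\lesssim M(\zeta,v)$ for all $\zeta,v\in\C^n$. For example, suppose that $\rho$ is $C^{1,1}$ and its real Hessian lies between two positive constants almost everywhere. Then $M(\zeta,v)\approx|\partial\rho(\zeta)v|+|v|^2$, so $\rho$ is doubling.

\begin{prop}\label{Prop::Convex}
If $\rho$ is convex and doubling, and $D=\{\rho<0\}$ is bounded and nonempty, then there is a regular homotopy on $D$. Every bounded smooth convex domain of finite type has this form.
\end{prop}
\begin{proof}
The first claim follows from Theorem~\ref{Thm::Transfer} and the $L^p$ estimates of Theorem~\ref{Thm::Lp} in the appendix.

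For the second, assume $0\in D$ and let $\rho+1$ be the Minkowski functional of $D$. It is convex, Lipschitz, and smooth away from $0$. By finite type, complex lines have order of contact at most some $\ell$ with $bD$. For $\zeta\in bD$ let $\Lambda(\zeta,v)$ be the sum of the moduli of the Taylor coefficients of orders $1,\dots,\ell$ of $\lambda\mapsto\rho(\zeta+\lambda v)$ at $0$. Then $\Lambda(\zeta,tv)\le t^\ell\Lambda(\zeta,v)$ for $t\ge1$, so by compactness $\Lambda\gtrsim|v|^\ell$ for $|v|\le1$. The Taylor remainder is $O(|v|^{\ell+1})$, and all norms on polynomials of degree at most $\ell$ are equivalent. Hence $M\approx\Lambda$ for $|v|\le c$, with $c>0$ small. For $|v|\ge c/2$, convexity and the Lipschitz bound give $M\approx|v|$. This proves the doubling inequality for $\zeta\in bD$. It extends to all $\zeta$ by continuity and the identity $M(t\zeta,tv)=tM(\zeta,v)$, $t>0$.
\end{proof}

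We turn to factors of the second kind. Recall that a domain $D$ with defining function $r$ is \emph{strongly $\C$-linearly convex} if $|\partial r(\zeta)(z-\zeta)|\gtrsim|z-\zeta|^2$ for $\zeta\in bD$ and $z\in\overline D$. A $C^{1,1}$ function is \emph{strongly convex} if its real Hessian is bounded below by a positive constant almost everywhere.

\begin{lem}\label{Lem::Convexify}
Let $D$ be $C^2$ strongly pseudoconvex or $C^{1,1}$ strongly $\C$-linearly convex. Near each boundary point there are holomorphic coordinates in which $D$ has a strongly convex $C^{1,1}$ defining function.
\end{lem}
\begin{proof}
The first case is Narasimhan's lemma \cite[Section~3.2]{Krantz}. In the second, move the point to $0$ and rotate, so that $D$ is locally defined by $r=\varphi(z',\re z_n)-\im z_n$ with $d\varphi(0)=0$. Let $\zeta\in bD$ be near $0$, and let $v\ne0$ be small with $\partial r(\zeta)v=0$. Then $\zeta+v\notin\overline D$, so $0<r(\zeta+v)\lesssim|v|^2$. The hypothesis, applied to the boundary point $z=\zeta+v+ir(\zeta+v)e_n$, gives $r(\zeta+v)\gtrsim|v|^2$. The derivatives of $r$ do not depend on $\im z_n$, so the Hessian $\nabla^2r$ is uniformly positive on $\ker\partial r$ almost everywhere near $0$. Since it is also bounded, there are $c,A>0$ with
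\[
\nabla^2r(v,v)\ge c|v|^2-2A|v_n|^2\qquad\text{for all }v\in\C^n,\text{ almost everywhere near }0.
\]
Substitute $z=(w',w_n-iAw_n^2)$ and replace $r$ by $r+2Ar^2$. Up to an error $O(|w||v|^2)$, this adds $2A\re(v_n^2)+4A(\im v_n)^2=2A|v_n|^2$ to the Hessian.
\end{proof}

The next two lemmas are the start and the inductive step of the bumping method.

\begin{lem}\label{Lem::Interior}
If $U$ is bounded and pseudoconvex and $D\Subset U$, there is a regular homotopy from $U$ to $D$.
\end{lem}
\begin{proof}
Choose a pseudoconvex $D'$ with $D\Subset D'\Subset U$. Let $\Pi$ be the orthogonal projection of $L^2(D';\wedge^{0,\bullet})$ onto $\ker\dbar$, and let $P^0$ be its part in degree $0$. For $f$ of positive degree, $\dbar u=\Pi f$ has a solution with $\|u\|_{L^2}\lesssim\|f\|_{L^2}$, by H\"ormander's theorem \cite[Theorem~4.4.2]{HorSCV}. Let $H^0f$ be the solution of least norm. If $f,\dbar f\in L^2$, then $H^0\dbar f=f-\Pi f$, so $f=P^0f+\dbar H^0f+H^0\dbar f$.

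Let $\vartheta$ be the formal adjoint of $\dbar$, so that $\dbar\vartheta+\vartheta\dbar$ is a multiple of the Laplacian. Let $\gamma$ be its fundamental solution times a smooth cutoff that equals $1$ near $0$ and has small support. Then $Jf=\vartheta(\gamma*f)$ is convolution with an $L^1$ kernel. It satisfies $\dbar J+J\dbar=\id-S$, where $S$ is convolution with a test function of small support. Put
\[
H=(\id+S)J+SH^0S,\qquad P=SP^0S.
\]
These are regular, because $S$ is bounded $W^{k,p}(U)\to L^2(D')$ and $L^2(D')\to W^{k,p}(D)$. Finally $\dbar H+H\dbar=\id-S^2+S(\id-P^0)S=\id-P$.
\end{proof}

\begin{lem}\label{Lem::Bump}
Let $D\subset U\subset U'$ and $V\subset U$ be bounded open sets. Let $\chi\in C_c^\infty(\C^n)$ equal $1$ near $U'\setminus U$, with $U\cap\supp\chi\subset V$. If there are regular homotopies $(P^V,H^V)$ on $V$ and $(P',H')$ from $U'$ to $D$, then there is one from $U$ to $D$.
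\end{lem}
\begin{proof}
After extension by zero, $Rf=(1-\chi)f-\dbar\chi\wedge H^Vf$ defines a regular operator from $U$ to $U'$. The homotopy formula on $V$ gives
\[
f=Rf+\chi P^Vf+\dbar(\chi H^Vf)+\chi H^V\dbar f\ \text{ on }U,\qquad
\dbar Rf=R\dbar f-\dbar\chi\wedge P^Vf\ \text{ on }U'.
\]
Insert $(Rf)|_D=P'Rf+\dbar H'Rf+H'\dbar Rf$ in the first identity and use the second. We obtain the homotopy
\[
Hf=\chi H^Vf+H'Rf,\qquad Pf=\chi P^Vf+P'Rf-H'(\dbar\chi\wedge P^Vf).\qedhere
\]
\end{proof}

\begin{prop}\label{Prop::Strong}
There is a regular homotopy on every bounded domain $D$ as in Lemma~\ref{Lem::Convexify}.
\end{prop}
\begin{proof}
Take charts from Lemma~\ref{Lem::Convexify}, centered at boundary points and indexed by $1\le l\le L$. Write $U_l(s)$ for the coordinate ball $\{|w|<s\}$ of the $l$-th chart. By shrinking, rescaling and compactness, we can arrange that the $U_l(1)$ cover $bD$, and that on $U_l(5)$ there is a defining function $r_l$, strongly convex in $w$, with $dr_l(\nu_l)>0$ for a fixed vector $\nu_l\in\C^n$. Choose $0\le\theta_l\in C_c^\infty(U_l(1))$ with $\sum_l\theta_l>0$ on $bD$, and set
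\[
\Phi_l(z)=z-\eps\theta_l(z)\nu_l,\qquad D_0=D,\qquad D_l=\Phi_l^{-1}(D_{l-1}).
\]
For small $\eps>0$ the maps $\Phi_l$ are $C^2$-close to the identity. So for all $j$ and $l$, the function $r_l\circ\Phi_1\circ\dots\circ\Phi_j$ defines $D_j$ in $U_l(4)$, is strongly convex in $w$, and strictly increases in the direction $\nu_l$. It follows that $D_l$ contains $\overline{D_{l-1}}\cap\{\theta_l>0\}$, and agrees with $D_{l-1}$ where $\theta_l=0$. Thus the $D_l$ increase and $D\Subset D_L$. Near each boundary point $D_L$ is biholomorphic to a convex set, so it is pseudoconvex. Lemma~\ref{Lem::Interior} gives a regular homotopy from $D_L$ to $D$.

Suppose we have one from $D_l$ to $D$. Let $r$ be the above defining function of $D_{l-1}$ in $U_l(4)$, and let $\beta\in C_c^\infty(U_l(3))$ equal $1$ on $U_l(2)$. Define
\[
\rho(w)=\beta(w)r(w)+A\max(|w|-1,0)^2,\qquad w\in\C^n.
\]
The last term is convex with bounded Hessian, and its Hessian is at least $A$ for $|w|\ge2$. For large $A$, the Hessian of $\rho$ therefore lies between two positive constants, and $\rho>0$ for $|w|\ge2$. By Proposition~\ref{Prop::Convex}, applied in the coordinates $w$, there is a regular homotopy on $V=\{\rho<0\}$. Also $D_{l-1}\cap U_l(1)\subset V\subset D_{l-1}$. Apply Lemma~\ref{Lem::Bump} with $U=D_{l-1}$, $U'=D_l$, and $\chi\in C_c^\infty(U_l(1))$ equal to $1$ near $\supp\theta_l$. We get a regular homotopy from $D_{l-1}$ to $D$. After $L$ steps we reach $D_0=D$.
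\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::Main} and Corollary~\ref{Cor::dbar}]
Propositions~\ref{Prop::Planar}, \ref{Prop::Convex} and \ref{Prop::Strong} give a regular homotopy on each $\Omega_j$. Proposition~\ref{Prop::Product} and induction on $m$ give one on $\Omega$. Separating degrees yields the theorem, and the corollary is the case $\dbar f=0$.
\end{proof}

\appendix
\section{\texorpdfstring{$L^p$}{Lp} Homotopy Formulae on Convex Domains}\label{Section::Lp}

\begin{thm}\label{Thm::Lp}
Let $\rho$ be convex and doubling, with $D=\{\rho<0\}$ bounded and nonempty. Then there are operators $P,H$ on $D$ that satisfy the hypotheses of Theorem~\ref{Thm::Transfer}.
\end{thm}

We use the weighted Koppelman formula of Berndtsson-Andersson \cite{BA}; see \cite[Section~2]{Gotmark} for a short derivation. It says the following. Let $Q=\sum_lQ_l(z,\zeta)d\zeta_l$ be smooth on $D\times D$ and holomorphic in $z$. Let $G=1-\sum_lQ_l\,(\zeta_l-z_l)$ and $b=\partial_\zeta\log|\zeta-z|^2$. For an integer $N\ge n$, with $\dbar$ acting in both variables, put
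\[
g_j=\frac1{(2\pi i)^n}\binom NjG^{N-j}(\dbar Q)^j,\qquad K=\sum_{j=0}^{n-1}g_j\wedge b\wedge(\dbar b)^{n-1-j}.
\]
Then the operators $Hf=\int_{\zeta\in D}K\wedge f$ and $Pf=\int_{\zeta\in D}g_n\wedge f$ satisfy
\begin{equation}\label{Eqn::Koppelman}
f=Pf+\dbar Hf+H\dbar f\qquad\text{for all }f\in C_c^\infty(D;\wedge^{0,\bullet}).
\end{equation}
Since $g_n$ has bidegree $(n,n)$ in $\zeta$, $P$ vanishes in positive degrees.

Write $\delta=-\rho$. For $x\in D$ and $\eps>0$, the set $B(x,\eps)=\{v:M(x,v)\le\eps\}$ is the unit ball of a norm on $\C^n$. By convexity, $B(x,t\eps)\subset tB(x,\eps)$ for $t\ge1$. Let $|\cdot|_x$ be the norm with unit ball
\[
B(x,\delta(x))=\{v:x+\lambda v\in\overline D\text{ for all }|\lambda|\le1\}.
\]

\begin{lem}\label{Lem::Weight}
One can choose $Q$ so that $|G|\lesssim(1+|z-\zeta|_\zeta)^{-1}$ and $|\dbar Q(\bar u,v)|\lesssim|u|_\zeta|v|_\zeta$ for all $z,\zeta\in D$ and $u,v\in\C^n$.
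\end{lem}
\begin{proof}
Write $a\cdot v=\sum_la_lv_l$. The polar set $D_x^\circ=\{a:\re a\cdot(z-x)\le1\text{ for all }z\in D\}$ is a compact neighborhood of $0$, and $|v|_x=\max_{a\in D_x^\circ}|a\cdot v|$ by the Hahn-Banach theorem. Suppose $|y-x|_x<\frac12$. The triangle inequality gives $y\in D$ and $|v|_y\le2|v|_x$. Also $\frac23D_x^\circ\subset D_y^\circ$, so $|v|_x\le\frac32|v|_y$. Such a slowly varying family of norms has a Whitney partition of unity \cite[Theorem~1.4.10]{HorPDE}. That is, there are points $x_\nu\in D$ and a locally finite smooth partition of unity $\chi_\nu\ge0$ on $D$, with bounded overlap, such that
\[
\supp\chi_\nu\subset\{\zeta:|\zeta-x_\nu|_{x_\nu}<\tfrac12\},\qquad|d\chi_\nu(\zeta)v|\lesssim|v|_\zeta.
\]

Choose $a_{\nu1},\dots,a_{\nu n}\in\frac12D_{x_\nu}^\circ$ whose determinant has the largest modulus. By Cramer's rule, every element of $\frac12D^\circ_{x_\nu}$ is a combination of them with coefficients of modulus at most $1$. Hence $\sum_l|a_{\nu l}\cdot v|\approx|v|_\zeta$ for $\zeta\in\supp\chi_\nu$. For such $\zeta$ and all $z\in D$ we have $\re(1+a_{\nu l}\cdot(\zeta-z))\ge\frac14$, so
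\[
h_{\nu l}:=\frac1{1+a_{\nu l}\cdot(\zeta-z)}\qquad\text{satisfies}\qquad|h_{\nu l}|\lesssim\frac1{1+|a_{\nu l}\cdot(\zeta-z)|}.
\]
Define
\[
Q=\sum_\nu\chi_\nu(\zeta)\sum_{l=1}^nh_{\nu1}\cdots h_{\nu l}\;a_{\nu l}\cdot d\zeta.
\]
Since $h_{\nu l}\,a_{\nu l}\cdot(\zeta-z)=1-h_{\nu l}$, the sum defining $G$ telescopes to $G=\sum_\nu\chi_\nu h_{\nu1}\cdots h_{\nu n}$. This gives the first bound. The $h_{\nu l}$ are bounded and holomorphic in both variables, so $\dbar$ falls only on $\chi_\nu$. This gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::Lp}]
Fix an integer $\mu\ge1$ with $M(x,2v)\le2^\mu M(x,v)$. Take $Q$ from Lemma~\ref{Lem::Weight} and $N=n+(2n+1)\mu$.

\smallskip\noindent\emph{Geometry.}
By convexity, $\rho(y+\lambda v)\le\frac12\rho(x+2(y-x))+\frac12\rho(x+2\lambda v)$. Together with doubling and $\rho(x)-\rho(y)\le M(x,y-x)$, this gives
\begin{equation}\label{Eqn::Engulf}
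M(y,v)\lesssim M(x,y-x)+M(x,v).
\end{equation}
Every norm on $\C^n$ is comparable to a Hermitian one, with constants depending only on $n$. So in suitable unitary coordinates, $B(x,\eps)$ is comparable to a polydisk with radii $\tau_1(x,\eps)\le\dots\le\tau_n(x,\eps)$. For a large fixed $R$ we have $M(x,v)\approx1$ when $x\in D$ and $|v|=R$. Doubling and convexity then give $|v|^\mu\lesssim M(x,v)\lesssim|v|$ for $|v|\le R$. Hence
\begin{equation}\label{Eqn::Tau}
\eps\lesssim\tau_l(x,\eps)\lesssim\eps^{1/\mu}\qquad\text{for }x\in D,\ 0<\eps\lesssim1.
\end{equation}

\smallskip\noindent\emph{Size of the kernels.}
Split $D\times D$ into the sets
\[
\Sigma_\eps=\{(z,\zeta):\eps/2<\delta(\zeta)+M(\zeta,z-\zeta)\le\eps\},\qquad\eps\in2^\Z,\quad\eps\lesssim1.
\]
Let $(z,\zeta)\in\Sigma_\eps$, and let $x$ be either $z$ or $\zeta$. Then $\delta(z),\delta(\zeta)\le\eps$, and \eqref{Eqn::Engulf} gives
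\begin{equation}\label{Eqn::Shell}
z-\zeta\in CB(x,\eps),\qquad B(x,\eps)\subset CB(\zeta,\eps)\subset\{v:|v|_\zeta\le C\eps/\delta(\zeta)\}.
\end{equation}
Write $\tau_l=\tau_l(x,\eps)$ and use the corresponding coordinates. By Lemma~\ref{Lem::Weight} and \eqref{Eqn::Shell}, the coefficient of $d\bar\zeta_l\wedge d\zeta_{l'}$ in $\dbar Q$ is $\lesssim(\eps/\delta(\zeta))^2(\tau_l\tau_{l'})^{-1}$. Doubling gives $\eps\lesssim(1+|z-\zeta|_\zeta)^\mu\delta(\zeta)$, so $|G|^\mu\lesssim\delta(\zeta)/\eps$. By the choice of $N$,
\begin{equation}\label{Eqn::Size}
|g_j(z,\zeta)|\lesssim\frac{\delta(\zeta)}\eps\,(\tau_1\cdots\tau_j)^{-2},\qquad0\le j\le n.
\end{equation}

\smallskip\noindent\emph{Boundedness of $H$.}
Fix one of the variables $z,\zeta$ and call it $x$. We have $|b\wedge(\dbar b)^{n-1-j}|\lesssim|z-\zeta|^{1-2(n-j)}$. So the integral of $|K|$ over $\Sigma_\eps$ in the other variable is at most a constant times
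\[
\sum_{j=0}^{n-1}(\tau_1\cdots\tau_j)^{-2}\int_{\{|v_l|\le C\tau_l,\ 1\le l\le n\}}|(v_{j+1},\dots,v_n)|^{1-2(n-j)}\,d\Vol(v)\lesssim\tau_n\lesssim\eps^{1/\mu}.
\]
This is summable over dyadic $\eps\lesssim1$. By Schur's test, $H$ is bounded on every $L^p$.

\smallskip\noindent\emph{Boundedness of $P$.}
Let $0<a<1$, $\zeta\in D$, and $X=D\cap(\zeta+B(\zeta,\eps))$. Fix $z_0\in D$. For a small constant $c$, the point $y=\zeta+c\eps(z_0-\zeta)$ lies in $X$, and $\delta(y)\gtrsim\eps$ because $\delta$ is concave. For $0<s<1$, concavity also gives $\delta\ge s\delta(y)$ on $sy+(1-s)X$. This is a subset of $X$ of volume $(1-s)^{2n}|X|$. Thus $|X\cap\{\delta<s\delta(y)\}|\le2ns|X|$, and so
\[
\int_X\delta^{-a}\,d\Vol\lesssim\eps^{-a}|B(\zeta,\eps)|.
\]
By \eqref{Eqn::Size}, $|g_n|\lesssim\delta(\zeta)\,\eps^{-1}|B(x,\eps)|^{-1}$ on $\Sigma_\eps$. Taking first $x=z$ and then $x=\zeta$, and summing over dyadic $\eps$, we get
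\begin{align*}
\int_D|g_n(z,\zeta)|\,\delta(\zeta)^{-a}\,d\Vol(\zeta)&\lesssim\sum_{\eps\ge\delta(z)}\eps^{-a}\lesssim\delta(z)^{-a},\\
\int_D|g_n(z,\zeta)|\,\delta(z)^{-a}\,d\Vol(z)&\lesssim\sum_{\eps\ge\delta(\zeta)}\eps^{-a}\lesssim\delta(\zeta)^{-a}.
\end{align*}
Schur's test with the function $\delta^{-1/(pp')}$ shows that $P$ is bounded on $L^p$ for $1<p<\infty$.

\smallskip\noindent\emph{The homotopy formula.}
Let $f\in C^\infty(\overline D;\wedge^{0,\bullet})$. Take $\theta_s\in C_c^\infty(D;[0,1])$ with $\theta_s=1$ where $\dist(\cdot,bD)\ge s$, and $|d\theta_s|\lesssim1/s$. Let $z$ range over a compact subset of $D$, and let $s$ be small. On $\Sigma_\eps$ we have $\eps\ge\delta(z)\gtrsim1$. So \eqref{Eqn::Tau} and \eqref{Eqn::Size} give $|K(z,\zeta)|\lesssim\delta(\zeta)\lesssim s$ for $\zeta\in\supp d\theta_s$. The volume of this support tends to $0$ with $s$, so $H(\dbar\theta_s\wedge f)\to0$ locally uniformly. Also $\theta_sf\to f$ and $\theta_s\dbar f\to\dbar f$ in $L^p$. Applying \eqref{Eqn::Koppelman} to $\theta_sf$ and letting $s\to0$ gives $f=Pf+\dbar Hf+H\dbar f$.
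\end{proof}

\end{document}
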